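\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\oH}{\widehat H}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Minimizers of Dirichlet functionals on the $n$-torus\\ from one Pythagorean identity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf R\'esum\'e}\end{center}
Wolansky a montr\'e que, pour toute probabilit\'e $\mu$ sur le tore, la fonctionnelle $\int|\nabla\phi+P|^2d\mu$ admet un unique minimiseur g\'en\'eralis\'e. Nous d\'eduisons ce th\'eor\`eme, formule duale comprise, d'une seule identit\'e de Pythagore, sans compacit\'e, minimax ni d\'esint\'egration. Nous red\'emontrons aussi les r\'esultats associ\'es sur le transport optimal et les mesures de Mather.

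\begin{center}{\bf Abstract}\end{center}
Wolansky proved that, for every probability measure $\mu$ on the torus, the functional $\int|\nabla\phi+P|^2d\mu$ has a unique generalized minimizer. We derive this theorem, including its dual formula, from one Pythagorean identity. The proof uses no compactness, minimax theorem or disintegration. We also give short proofs of the accompanying results on optimal transportation and Mather measures.

\tableofcontents

\section{Overview}

\subsection{Motivation}
For a probability measure $\mu$ on $\T=\R^n/\mathbb Z^n$ and a vector $P\in\R^n$, let
\begin{equation}\label{F}
F(\mu,P):=\frac12\inf_{\phi\in C^1(\T)}\int_{\T}|\nabla\phi+P|^2\,d\mu .
\end{equation}
This quantity arises in the WKB limit of periodic Schr\"odinger energies, and as the effective conductance of a periodic medium. When $\mu$ has a smooth positive density $\rho$, the minimizer solves
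\begin{equation}\label{ell}
\nabla\cdot[\rho(\nabla\phi+P)]=0 .
\end{equation}
Singular measures are needed as well. They appear as maximizers in the formula for the effective Hamiltonian of a potential $\Xi\in C(\T)$:
\begin{equation}\label{H}
\oH_\Xi(P):=\sup_\mu H_\Xi(\mu,P),\qquad H_\Xi(\mu,P):=F(\mu,P)+\int\Xi\,d\mu .
\end{equation}
For such $\mu$ the infimum in (\ref{F}) need not be attained. The main theorem of Wolansky [W1, Theorem 4.1] supplies a unique generalized minimizer, which is a measure on $\T\times\R^n$, and a formula for the Legendre transform of $F(\mu,\cdot)$.

\subsection{Earlier work}
The proof in [W1] obtains existence from a minimax principle in the dual of a weighted space of continuous functions, together with Prokhorov's theorem. Uniqueness is proved by disintegration and strict convexity. A further computation treats smooth densities.

The closest alternative comes from homogenization. There one projects orthogonally onto the closure of the gradients in $L^2(\mu)$; see Zhikov [Z], and also [BBS] and [AGS, Section 8.4]. The resulting effective matrix of a singular measure was recently studied by Huang [H]. The projection and the matrix used below are these known objects.

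The projection method compares vector fields, whereas the competitors in [W1] are measures on $\T\times\R^n$. The usual way to pass between the two is to disintegrate a measure, replace it by its field of barycentres, and apply Jensen's inequality and its equality case. See [B] for this reduction and [A] for the related splitting of measure fields. Our simplification removes this step. We project in $L^2(\mu)$, but apply Pythagoras' theorem in the $L^2$ space of the competitor itself. Completing a square against a measure in this way is familiar from Evans and Gomes [EG].

\subsection{Objectives}
Our main objective is

\medskip\noindent{\bf I.} {\it to obtain existence, uniqueness, the minimal value and the dual formula from a single identity.}

\medskip\noindent
This is done in Section~\ref{pmain}, which depends on no other proof in the paper. The remaining objectives concern the other theorems of [W1]:

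\medskip\noindent{\bf II.} {\it to prove stability of the minimizers and the small-time approximation of $F$ without extracting subsequences;}

\medskip\noindent{\bf III.} {\it to recover the links with optimal transportation and Mather measures without the weak KAM theorem.}

\section{Lagrangian dynamics on the torus}\label{dyn}
Given $P$ and $\Xi$, consider the Lagrangian and Hamiltonian
\[
L(x,p):=\tfrac12|p|^2-P\cdot p-\Xi(x),\qquad h(x,q):=\tfrac12|q+P|^2+\Xi(x).
\]
They are related by $h(x,q)=\max_p[q\cdot p-L(x,p)]$. If $\Xi\in C^2(\T)$, the equations $\dot x=p$, $\dot p=-\nabla\Xi(x)$ define a flow on $\T\times\R^n$. A {\it Mather measure} minimizes $\int L\,d\nu$ among the invariant probability measures of this flow [Mat].

Ma\~n\'e [Man] showed that the minimum can be taken over a larger class which does not depend on the dynamics. This leads to the closed measures of Definition~\ref{lift}, which make sense for any continuous potential. Bernard and Buffoni [BB] characterized Mather measures through the optimal transportation of a measure to itself. See [W3] for later developments.

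\section{An overview of the results}

\subsection{Symbols and definitions}
\begin{enumerate}
\item $\oM$ is the set of Borel probability measures on $\T$, with the weak topology. Push-forwards are denoted by $\#$.
\item Points of $\T\times\R^n$ are written $(x,p)$, and $\pi(x,p)=x$. The {\it rotation vector} of a measure $\xi$ on this space is $\alpha(\xi):=\int p\,d\xi$.
\item $F^*(\mu,J):=\sup_{P}[P\cdot J-F(\mu,P)]$. The subdifferential of $F(\mu,\cdot)$ at $P$ is $\partial_PF(\mu,P)$. We set $\inf\emptyset=+\infty$.
\item $\oM_T(\mu)$ is the set of continuous orbits $\hat\mu=(\mu_t)_{0\le t\le T}$ in $\oM$ with $\mu_0=\mu_T=\mu$.
\item $\oM^{(2)}(\mu)$ is the set of probability measures on $\T\times\T$ with both marginals equal to $\mu$.
\item Paths in $\T$ are of class $H^1$. The {\it action} of a path $\gamma$ is $\int L(\gamma,\dot\gamma)\,dt$.
\end{enumerate}

\subsection{The ideas}
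A measure $\xi$ is closed exactly when the function $p$ is orthogonal in $L^2(\xi)$ to all gradients. Such a measure cannot distinguish $P$ from its component $v_P$ orthogonal to the gradients. Its energy is therefore a constant plus $\frac12\int|p-v_P(x)|^2d\xi$, and the main theorem can be read off from this.

The small-time limit has the longest proof in [W1], by a blow-up of optimal plans. Here it follows by testing the definition with $\phi(x)-t\psi(x)$.

\section{Detailed description of the results}

\subsection{The main theorem}
The following definitions are those of [W1].

\begin{definition}\label{lift}
For $\mu\in\oM$, let $\Lambda_\mu$ be the set of probability measures $\xi$ on $\T\times\R^n$ such that $\pi_\#\xi=\mu$, $\int|p|^2d\xi<\infty$, and $\xi$ is {\it closed}:
\[
\int p\cdot\nabla\phi(x)\,d\xi=0\qquad\text{for all }\phi\in C^1(\T).
\]
Let $\Lambda_\mu^J:=\{\xi\in\Lambda_\mu:\alpha(\xi)=J\}$. A {\it weak solution} of $F(\mu,P)$ is a minimizer of $\int(\frac12|p|^2-P\cdot p)\,d\xi$ over $\Lambda_\mu$.
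\end{definition}

\begin{theorem}\label{main}
Let $\mu\in\oM$ and $P\in\R^n$.
\begin{enumerate}
\item[(i)] There is exactly one weak solution $\nu_P$ of $F(\mu,P)$, and
\[
F(\mu,P)=-\int\left(\tfrac12|p|^2-P\cdot p\right)d\nu_P .
\]
\item[(ii)] For every $J\in\R^n$,
\begin{equation}\label{dual}
F^*(\mu,J)=\inf_{\xi\in\Lambda_\mu^J}\frac12\int|p|^2d\xi .
\end{equation}
If $J\in\partial_PF(\mu,P)$, the infimum is attained at $\nu_P$, and only there.
\item[(iii)] Let $\mu=\rho\,dx$ with $\rho\in C^1(\T)$ and $\rho>0$. Then (\ref{ell}) has a solution $\phi\in H^1(\T)$, unique up to a constant, and
\[
\nu_P=\rho(x)\,dx\otimes\delta_{P+\nabla\phi(x)} .
\]
This solution lies in $C^1\cap W^{2,q}$ for every $q<\infty$. It lies in $C^{2,\beta}$ if $\rho\in C^{1,\beta}$, $0<\beta<1$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{classical}
In [W1] the function $\phi$ in (iii) is called the classical solution. By uniqueness, any $C^2$ solution agrees with our $\phi$ up to a constant. For $\rho$ merely in $C^1$, however, there may be no $C^2$ solution; see Section~\ref{example}. So the word ``classical'' has to be understood as in (iii).
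\end{remark}

\subsection{Stability and Mather measures}
The next two statements are Theorems 4.2 and 4.3 of [W1].

\begin{theorem}\label{stab}
If $\mu_j\to\mu$ in $\oM$ and $F(\mu_j,P)\to F(\mu,P)$, then the weak solutions of $F(\mu_j,P)$ converge weakly to that of $F(\mu,P)$. Every $\mu\in\oM$ is the limit of measures $\mu_j$ with smooth positive densities for which this hypothesis holds for all $P$.
\end{theorem}

\begin{theorem}\label{mather}
Let $\Xi\in C^2(\T)$, let $\nu$ be a Mather measure of $L$, and let $\mu=\pi_\#\nu$. Then $\nu$ is the weak solution of $F(\mu,P)$, and $\mu$ is a maximizer in (\ref{H}). Also, $\nu$ minimizes $\int(\frac12|p|^2-\Xi)$ among the invariant probability measures with rotation vector $\alpha(\nu)$.
\end{theorem}

\subsection{Time dependent measures and optimal transportation}
Fix $\Xi\in C(\T)$ and $P\in\R^n$. For $T>0$ and $\hat\mu\in\oM_T(\mu)$, put
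\begin{align*}
S(\hat\mu)&:=\inf_{u\in C_c^1(\T\times(0,T))}\int_0^T\!\!\int[u_t+h(x,\nabla u)]\,d\mu_t\,dt,\\
H_{\Xi,T}(\mu,P)&:=\frac1T\sup_{\hat\mu\in\oM_T(\mu)}S(\hat\mu).
\end{align*}
Let $c_T(x,y)$ be the infimum of the action over paths from $x$ to $y$ in time $T$, and let
\[
C_T(\mu):=\inf_{\sigma\in\oM^{(2)}(\mu)}\int c_T\,d\sigma .
\]
The transportation cost $D_P^T(\mu,\Xi)$ of [W1] equals $\frac12|P|^2+C_T(\mu)/T$. The following contains Theorem 4.4 of [W1].

\begin{theorem}\label{time}
Let $\mu\in\oM$.
\begin{enumerate}
\item[(i)] $H_\Xi(\mu,P)\le H_{\Xi,T}(\mu,P)\le\oH_\Xi(P)$ for all $T>0$, and
\[
\lim_{T\to0}H_{\Xi,T}(\mu,P)=H_\Xi(\mu,P).
\]
\item[(ii)] $H_{\Xi,T}(\mu,P)=-C_T(\mu)/T$, and this is a continuous function of $\mu$.
\end{enumerate}
\end{theorem}

\subsection{A combinatorial formula}
For points $x_1,\dots,x_j\in\T$, let
\[
d_T(x_1,\dots,x_j):=\min_\tau\frac1{jT}\sum_{i=1}^jc_T(x_i,x_{\tau(i)}),
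\]
where $\tau$ runs over the permutations of $\{1,\dots,j\}$. The last statement is Theorems 4.5 and 4.6 of [W1], with the normalizing factor $1/j$ inserted in the sums.

\begin{theorem}\label{comb}
If $j^{-1}\sum_i\delta_{x_i^j}\to\mu$, then
\[
\lim_{T\to0}\lim_{j\to\infty}d_T(x_1^j,\dots,x_j^j)=-H_\Xi(\mu,P).
\]
For every $T>0$, $\displaystyle\lim_{j\to\infty}\min_{x_1,\dots,x_j}d_T(x_1,\dots,x_j)=-\oH_\Xi(P)$.
\end{theorem}

\section{Proofs}

\subsection{Proof of Theorem~\ref{main}}\label{pmain}
Let $G$ be the closure of $\{\nabla\phi:\phi\in C^1(\T)\}$ in $L^2(\mu;\R^n)$. Decompose the constant field $P$ as
\[
P=v_P+g,\qquad v_P\perp G,\quad g\in G .
\]
By (\ref{F}), $F(\mu,P)=\frac12\operatorname{dist}(P,G)^2=\frac12\|v_P\|^2$. Let $\nu_P$ be the image of $\mu$ under $x\mapsto(x,v_P(x))$. Since $v_P\perp G$, we have $\nu_P\in\Lambda_\mu$.

Take any $\xi\in\Lambda_\mu$. A field depending only on $x$ has the same norm in $L^2(\xi)$ as in $L^2(\mu)$. The function $p$ is orthogonal in $L^2(\xi)$ to the gradients, hence also to their limit $g$. Thus $\int P\cdot p\,d\xi=\int v_P\cdot p\,d\xi$, and completing the square gives
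\begin{equation}\label{key}
\boxed{\ \int\left(\tfrac12|p|^2-P\cdot p\right)d\xi=-F(\mu,P)+\frac12\int|p-v_P(x)|^2\,d\xi .\ }
\end{equation}

(i) The last integral vanishes exactly when $p=v_P(x)$ holds $\xi$-almost everywhere, that is, when $\xi=\nu_P$. This proves (i).

(ii) The map $P\mapsto v_P$ is linear, so $KP:=\alpha(\nu_P)=\int v_P\,d\mu$ defines a matrix $K$. As $Q\cdot KP=\langle Q,v_P\rangle=\langle v_Q,v_P\rangle$, this matrix is symmetric and nonnegative, and $F(\mu,P)=\frac12P\cdot KP$. Hence $\partial_PF(\mu,P)=\{KP\}$.

If $J=KP$, then $\nu_P\in\Lambda_\mu^J$ and $F^*(\mu,J)=P\cdot J-F(\mu,P)$. For $\xi\in\Lambda_\mu^J$, identity (\ref{key}) becomes
\[
\frac12\int|p|^2d\xi=F^*(\mu,J)+\frac12\int|p-v_P(x)|^2d\xi ,
\]
which proves the claim. If $J$ is not in the range of $K$, choose $Q\in\ker K$ with $Q\cdot J>0$. Since $F(\mu,tQ)=0$ for all $t$, we get $F^*(\mu,J)=+\infty$. Any $\xi\in\Lambda_\mu^J$ would satisfy $\frac12\int|p|^2d\xi\ge tQ\cdot J$ for all $t$, by (\ref{key}). So $\Lambda_\mu^J$ is empty, and (\ref{dual}) holds again.

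(iii) Here $\rho$ lies between two positive constants, so $G=\{\nabla\phi:\phi\in H^1\}$ by Poincar\'e's inequality. The weak form of (\ref{ell}) says that $P+\nabla\phi\perp G$, which means $P+\nabla\phi=v_P$. This gives existence, uniqueness up to a constant, and the formula for $\nu_P$.

For regularity, divide the test functions by $\rho$ to get
\begin{equation}\label{lap}
\Delta\phi=-\nabla\log\rho\cdot(P+\nabla\phi).
\end{equation}
On the torus, $\Delta\phi\in L^q$ implies $\phi\in W^{2,q}$ for $1<q<\infty$, and $\Delta\phi\in C^{0,\beta}$ implies $\phi\in C^{2,\beta}$ [GT, Chapters 9 and 4]. Starting from $q=2$, the first fact and Sobolev's embedding give $\phi\in W^{2,q}$ for all finite $q$. Hence $\phi\in C^{1,\beta}$ for all $\beta<1$, and the second fact applies when $\rho\in C^{1,\beta}$. \qed

\subsection{Proof of Theorem~\ref{stab}}
Let $\nu_j$ and $\nu$ be the weak solutions, and let $\phi\in C^1(\T)$. By Pythagoras' theorem,
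\[
e_\phi(\mu)^2:=\|P+\nabla\phi-v_P\|_{L^2(\mu)}^2=\int|P+\nabla\phi|^2d\mu-2F(\mu,P).
\]
The hypothesis therefore gives $e_\phi(\mu_j)\to e_\phi(\mu)$. If $f$ is bounded and $1$-Lipschitz on $\T\times\R^n$, then
\[
\Big|\int f\,d\nu-\int f(x,P+\nabla\phi(x))\,d\mu\Big|\le e_\phi(\mu),
\]
and likewise for $\nu_j,\mu_j$. So $\limsup_j|\int f\,d\nu_j-\int f\,d\nu|\le2e_\phi(\mu)$. The infimum of the right side over $\phi$ is zero, which proves $\nu_j\to\nu$.

Now let $\mu_j=\eta_j*\mu$, where $\eta_j$ is a smooth positive approximate identity. For each $\phi$,
\[
\int|P+\nabla\phi|^2d\mu_j=\int\eta_j(y)\int|P+\nabla\phi(x+y)|^2d\mu(x)\,dy\ge2F(\mu,P).
\]
Thus $F(\mu_j,P)\ge F(\mu,P)$. Conversely, $\limsup_jF(\mu_j,P)\le F(\mu,P)$, because $F(\cdot,P)$ is an infimum of continuous functions. \qed

\subsection{Proof of Theorem~\ref{time}(i)}
\begin{lemma}\label{test}
If $\hat\mu\in\oM_T(\mu)$, $0\le\delta<T/2$ and $u\in C^1(\T\times[\delta,T-\delta])$, then
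\begin{align*}
S(\hat\mu)\le{}&\int u(\cdot,\delta)\,d\mu_\delta-\int u(\cdot,T-\delta)\,d\mu_{T-\delta}\\
&+\int_\delta^{T-\delta}\!\!\int[u_t+h(x,\nabla u)]\,d\mu_t\,dt+2\delta\max h(\cdot,0).
\end{align*}
\end{lemma}
\begin{proof}
Test $S$ with $\chi_k(t)u$. Here $\chi_k\in C_c^1(\delta,T-\delta)$ equals $1$ except within $1/k$ of the two ends, where it is monotone. Let $k\to\infty$. By continuity of the orbit, the term $\chi_k'u$ produces the two boundary integrals. The other terms converge by bounded convergence.
\end{proof}

On the constant orbit, $u_t$ integrates to zero, and $\int h(x,\nabla u)\,d\mu\ge H_\Xi(\mu,P)$ at each time. Hence $H_{\Xi,T}(\mu,P)\ge H_\Xi(\mu,P)$.

For the upper bounds we use the lemma with $\delta=0$. The choice $u=\phi(x)$ gives $S(\hat\mu)\le T\int h(x,\nabla\phi)\,d\bar\mu$, where $\bar\mu$ is the time average of $\hat\mu$. Minimizing over $\phi$ gives $S(\hat\mu)/T\le H_\Xi(\bar\mu,P)\le\oH_\Xi(P)$.

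The choice $u=\phi(x)-t\psi(x)$, with $\phi,\psi\in C^1(\T)$, gives
\[
H_{\Xi,T}(\mu,P)\le\int\psi\,d\mu+\max_{x\in\T,\ 0\le t\le T}\big[h(x,\nabla\phi-t\nabla\psi)-\psi\big].
\]
Let $T\to0$, and then let $\psi$ tend uniformly to the continuous function $h(x,\nabla\phi(x))$. We obtain
\[
\limsup_{T\to0}H_{\Xi,T}(\mu,P)\le\int h(x,\nabla\phi)\,d\mu .
\]
The infimum of the right side over $\phi$ is $H_\Xi(\mu,P)$. \qed

\subsection{Proof of Theorem~\ref{time}(ii)}
For this identity, [W1] refers to [W2]. We prove it by the standard Hamilton--Jacobi argument (compare [BB] and [V]), smoothing a subsolution by convolution as in [FS]. The one result we quote is Kantorovich duality [V, Theorem 1.3]: for a continuous cost $c_T$,
\begin{equation}\label{kant}
C_T(\mu)=\sup\Big\{\int(b-a)\,d\mu:\ a,b\in C(\T),\ b(y)-a(x)\le c_T(x,y)\Big\}.
\end{equation}
Put $m=\max|\Xi|$.

\medskip\noindent{\it Continuity.}
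We have $L\ge\frac14|p|^2-|P|^2-m$, and straight segments bound $c_T$ from above. So $\int|\dot\gamma|^2$ is uniformly bounded on paths whose action is within $1$ of optimal. Adding $(1-t/T)z+(t/T)z'$ to such a path moves its ends by $z$ and $z'$. It changes the action by an amount that tends uniformly to zero with $|z|+|z'|$. Hence $c_T$ is continuous.

In (\ref{kant}) we may replace $b$ by $\min_x[a(x)+c_T(x,\cdot)]$, and then $a$ by $\max_y[b(y)-c_T(\cdot,y)]$. The resulting functions $b-a$ are equicontinuous, so modulo constants they form a precompact subset of $C(\T)$. Weak convergence of probability measures is uniform on such a set. Therefore $C_T$ is continuous.

\medskip\noindent{\it The inequality $TH_{\Xi,T}\ge-C_T$.}
Fix $\eps>0$ and cut $\T\times\T$ into finitely many small cubes. In each cube choose one nearly optimal path and perturb it as above. This gives a Borel family of paths $\gamma_{xy}$ from $x$ to $y$ with action at most $c_T(x,y)+\eps$.

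For $\sigma\in\oM^{(2)}(\mu)$, let $\mu_t$ be the image of $\sigma$ under $(x,y)\mapsto\gamma_{xy}(t)$. Then $\hat\mu\in\oM_T(\mu)$. Along any path, each test function $u$ satisfies
\[
u_t+h(\gamma,\nabla u)\ge\frac d{dt}u(\gamma(t),t)-L(\gamma,\dot\gamma).
\]
Integrating with respect to $t$ and $\sigma$ gives $S(\hat\mu)\ge-\int c_T\,d\sigma-\eps$.

\medskip\noindent{\it The inequality $TH_{\Xi,T}\le-C_T$.}
Take $a,b$ as in (\ref{kant}). For $0<t\le T$ define
\[
w(y,t):=\inf\Big\{a(\gamma(0))+\int_0^tL(\gamma,\dot\gamma)\,ds:\ \gamma(t)=y\Big\}.
\]
Writing $\gamma(s)=y+\zeta(s/t)$ with $\zeta(1)=0$ exhibits $w$ as an infimum of continuous functions, so $w$ is Borel. Appending a segment to a path gives
\begin{equation}\label{dp}
w(y+sp,t+s)-w(y,t)\le\int_0^sL(y+rp,p)\,dr\qquad(0<s\le T-t).
\end{equation}
The case $p=0$, the bound $w(\cdot,T)\ge b$ and the constant path show that
\begin{equation}\label{bounds}
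b(y)-m(T-t)\le w(y,t)\le a(y)+mt .
\end{equation}
Let $u$ be a mollification of $w$ in $(y,t)$ with radius $\delta/2$. Average (\ref{dp}), divide by $s$, let $s\to0$, and maximize over $p$. This gives
\[
u_t+h(y,\nabla u)\le\omega(\delta)\qquad\text{on }\T\times[\delta,T-\delta],
\]
where $\omega$ is the modulus of continuity of $\Xi$. By (\ref{bounds}), $u(\cdot,\delta)\le a+o(1)$ and $u(\cdot,T-\delta)\ge b-o(1)$, uniformly as $\delta\to0$. Lemma~\ref{test} now yields $S(\hat\mu)\le\int(a-b)\,d\mu$ for every $\hat\mu\in\oM_T(\mu)$. By (\ref{kant}), $S(\hat\mu)\le-C_T(\mu)$. \qed

\subsection{Proof of Theorem~\ref{comb}}
Let $\mu_j=j^{-1}\sum_i\delta_{x_i}$. By Birkhoff's theorem, doubly stochastic matrices are convex combinations of permutation matrices. Hence
\[
d_T(x_1,\dots,x_j)=C_T(\mu_j)/T=-H_{\Xi,T}(\mu_j,P).
\]
The first formula now follows from Theorem~\ref{time}. That theorem also shows that $H_{\Xi,T}(\cdot,P)$ is continuous with supremum $\oH_\Xi(P)$. Every $\mu$ is a limit of $j$-point empirical measures as $j\to\infty$, so the second formula follows. \qed

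\subsection{Proof of Theorem~\ref{mather}}
A rest point of the flow carries an invariant measure with finite $\int L$. So $\int L\,d\nu$ is finite, and $\nu$ has finite second moment. By invariance, $\int\phi(x(t))\,d\nu$ is constant in $t$ for each $\phi\in C^1(\T)$. We may differentiate at $t=0$, since $|\dot p|$ is bounded. This gives $\nu\in\Lambda_\mu$, and (\ref{key}) implies
\begin{equation}\label{chain}
\int L\,d\nu\ge-H_\Xi(\mu,P)\ge-\oH_\Xi(P).
\end{equation}

Let $\eps>0$. By Theorem~\ref{comb}, some configuration has $d_T<-\oH_\Xi(P)+\eps$. One cycle of the optimal permutation, of length $k$ say, has mean cost below the same bound. Joining nearly optimal paths gives a closed curve of period $kT$ whose action per unit time is less than $-\oH_\Xi(P)+\eps$.

Minimize the action among closed curves of this period. A minimizer exists by the direct method in $H^1$, and it solves $\ddot\gamma=-\nabla\Xi(\gamma)$. The time average along this periodic orbit is an invariant measure, so $\int L\,d\nu<-\oH_\Xi(P)+\eps$. Thus both inequalities in (\ref{chain}) are equalities, which proves the first two claims. The last claim holds because $\int P\cdot p$ is the same for all measures with a given rotation vector. \qed

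\subsection{The example for Remark~\ref{classical}}\label{example}
Let $n=2$, $P\ne0$ and $\ell(r)=1/\log(1/r)$. Choose $W\in C^1(\mathbb T^2)$ equal to $r\ell(r)\cos3\theta$ in polar coordinates near the origin. Let $\rho$ be proportional to $e^{\kappa W}$, with $\kappa>0$ small, and suppose that $\phi\in C^2$ solves (\ref{ell}).

The gradient of the Green function is integrable, so (\ref{lap}) gives $\|\nabla\phi\|_\infty\le C\kappa(|P|+\|\nabla\phi\|_\infty)$. For small $\kappa$ it follows that $q:=P+\nabla\phi(0)\ne0$. Write $q=|q|(\cos\theta_0,\sin\theta_0)$. Then $\Delta\phi=-\kappa\,q\cdot\nabla W+O(r)$, and since $r\ell'=\ell^2$,
\[
q\cdot\nabla W=|q|\left[(2\ell+\tfrac12\ell^2)\cos(2\theta+\theta_0)+(\tfrac12\ell^2-\ell)\cos(4\theta-\theta_0)\right].
\]
The function $f(r)=\int_0^{2\pi}\phi(r,\theta)\cos(2\theta+\theta_0)\,d\theta$ therefore satisfies
\[
r\Big(\frac{f'}r+\frac{2f}{r^2}\Big)'=f''+\frac{f'}r-\frac{4f}{r^2}=-\pi\kappa|q|\,(2\ell+\tfrac12\ell^2)+O(r).
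\]
By Taylor's formula, $f'/r+2f/r^2$ is bounded near $0$. This contradicts $\int_0\ell(r)\,dr/r=\infty$.

\begin{center}{\bf References}\end{center}
\begin{description}
\item[{[A]}] A. Aussedat: {\it Locality of centred tangent cones in the Wasserstein space}, arXiv:2508.10837, 2025.
\item[{[AGS]}] L. Ambrosio, N. Gigli and G. Savar\'e: {\it Gradient Flows in Metric Spaces and in the Space of Probability Measures}, Birkh\"auser, 2005.
\item[{[B]}] P. Bernard: {\it Young measures, superposition and transport}, arXiv:math/0701451, 2007.
\item[{[BB]}] P. Bernard and B. Buffoni: {\it Optimal mass transportation and Mather theory}, J. Eur. Math. Soc. {\bf 9}, 85--121, 2007.
\item[{[BBS]}] G. Bouchitt\'e, G. Buttazzo and P. Seppecher: {\it Energies with respect to a measure and applications to low dimensional structures}, Calc. Var. Partial Differential Equations {\bf 5}, 37--54, 1997.
\item[{[EG]}] L. C. Evans and D. Gomes: {\it Effective Hamiltonians and averaging for Hamiltonian dynamics I}, Arch. Ration. Mech. Anal. {\bf 157}, 1--33, 2001.
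\item[{[FS]}] A. Fathi and A. Siconolfi: {\it Existence of $C^1$ critical subsolutions of the Hamilton--Jacobi equation}, Invent. Math. {\bf 155}, 363--388, 2004.
\item[{[GT]}] D. Gilbarg and N. S. Trudinger: {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\item[{[H]}] Z. Huang: {\it On the attainability of the singular Wiener bound}, arXiv:2508.08208, 2025.
\item[{[Man]}] R. Ma\~n\'e: {\it Generic properties and problems of minimizing measures of Lagrangian systems}, Nonlinearity {\bf 9}, 273--310, 1996.
\item[{[Mat]}] J. N. Mather: {\it Action minimizing invariant measures for positive definite Lagrangian systems}, Math. Z. {\bf 207}, 169--207, 1991.
\item[{[V]}] C. Villani: {\it Topics in Optimal Transportation}, Graduate Studies in Mathematics {\bf 58}, AMS, 2003.
\item[{[W1]}] G. Wolansky: {\it Minimizers of Dirichlet functionals on the $n$-torus and the weak KAM theory}, arXiv:math/0702743, 2007.
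\item[{[W2]}] G. Wolansky: {\it Optimal transportation in the presence of a prescribed pressure field}, arXiv:math-ph/0306070.
\item[{[W3]}] G. Wolansky: {\it Limit theorems for optimal mass transportation}, arXiv:0903.0145, 2009.
\item[{[Z]}] V. V. Zhikov: {\it On an extension of the method of two-scale convergence and its applications}, Sb. Math. {\bf 191}, 973--1014, 2000.
\end{description}

\end{document}
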